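\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{ques}[lemm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Automorphisms of anticanonical rational threefolds]{Automorphisms of positive entropy of anticanonical rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

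\begin{document}
\begin{abstract}
We classify the automorphisms of dynamical degree $>1$ of smooth rationally connected threefolds with pseudo-effective anticanonical class. Such an automorphism either preserves a fibration in rational or elliptic curves over a rational surface, or comes from a cyclic quotient of an abelian threefold. The first case occurs exactly when the dynamical degree is a Salem number.

We deduce that the smallest Picard rank of such a threefold is $12$. This answers questions of Blanc and of Oguiso and Truong for these threefolds.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be an automorphism of a smooth complex projective threefold $X$. Its \emph{dynamical degree} $\lambda_1(f)$ is the spectral radius of $f^*$ on the N\'eron--Severi group, and its second dynamical degree is $\lambda_2(f)=\lambda_1(f^{-1})$. The entropy of $f$ is positive if and only if $\lambda_1(f)>1$. One says that $f$ is \emph{primitive} if it preserves no rational fibration onto a curve or a surface.

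Rational surfaces carry many automorphisms of positive entropy. They appear in Picard rank $11$, and the basic examples preserve an anticanonical curve \cite{McM}. Similar constructions in dimension $3$ give many pseudo-automorphisms (see \cite{BK}, \cite{Bla}, \cite{BL}), several of which are known not to be conjugate to automorphisms (see \cite{Kuz}, \cite{Ogu}). The first primitive automorphism of positive entropy of a rational threefold was found by Oguiso and Truong \cite{OT15}. It comes from an abelian threefold, as do all the examples known to us.

There are several constraints on other examples. Zhang studied their birational type \cite{Zha09}, and Lo Bianco their eigenvalues \cite{LB}. Lesieutre analysed the first step of the minimal model program, and excluded primitive examples on blow-ups of $\p^3$ \cite{Les}. His method stops when the threefold becomes singular, because flipping curves may have infinite orbits.

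In this article we obtain a classification under the following sign condition. By the Perron--Frobenius theorem, there are non-zero nef classes $D_+,D_-$ with $f^*D_+=\lambda_1(f)D_+$ and $f^*D_-=\lambda_2(f)^{-1}D_-$.

\begin{defi}\label{Def}
An automorphism $f$ with $\lambda_1(f)>1$ is \emph{of anticanonical type} if $K_X\cdot D_+\cdot D_-\le 0$ for some choice of $D_+$ and $D_-$.
\end{defi}

This holds for every $f$ when $-K_X$ is pseudo-effective. It holds on every $X$ when $\lambda_1(f)\ne\lambda_2(f)$, because $K_X$ is invariant. It is unaffected by equivariant blow-ups, and holds for the examples of \cite{OT15}.

\begin{theo}\label{Thm1}
Let $X$ be a smooth projective rationally connected threefold, and let $f\in\Aut(X)$ be of anticanonical type. Then exactly one of the following holds.
\begin{enumerate}
\item There are a smooth projective rational surface $S$, an automorphism $g$ of $S$ with $\lambda_1(g)=\lambda_1(f)=\lambda_2(f)$, and a dominant map $\pi\colon X\dashrightarrow S$ such that $\pi f=g\pi$. The general fibre of $\pi$ is a smooth complete curve of genus $0$ or~$1$.
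\item The map $f$ is primitive. There are an abelian threefold $A$, a finite cyclic group $G$ acting on $A$ freely outside a finite set, and a birational morphism $X\to A/G$ through which $f$ is induced by an automorphism of $A$.
\end{enumerate}
\end{theo}

Oguiso and Truong asked whether a pseudo-automorphism of a threefold preserves a fibration when its dynamical degree is a Salem number \cite[Question~2]{OT14}. (As they do, we count reciprocal quadratic integers $>1$ as Salem numbers.) They proved it for tori, and it fails for some pseudo-automorphisms of \cite{BK}.

\begin{coro}\label{Coro}
In Theorem~$\ref{Thm1}$, the map $f$ preserves a fibration if and only if $\lambda_1(f)$ is a Salem number. Otherwise $\lambda_1(f)$ has degree at most $9$ over $\Q$.
\end{coro}

\begin{rema}
The equality $\lambda_1=\lambda_2$ does not distinguish the two cases. Let $\omega=e^{2\pi i/3}$, $E=\C/\Z[\omega]$ and $a=5+\omega$. The polynomial $x^3-ax^2+\bar ax-1$ is irreducible over $\Q(\omega)$ and has exactly one root of modulus $1$. Its companion matrix gives a primitive automorphism with $\lambda_1=\lambda_2$ of the rational threefold of \cite{OT15}, which resolves $E^3/\langle-\omega\rangle$. Compare with \cite{OT14}.
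\end{rema}

Blanc built pseudo-automorphisms of dynamical degree $>1$ on rational threefolds of Picard rank $7$, and asked for the smallest rank that allows an \emph{automorphism} \cite[Question~1.5]{Bla}. We write $\rho(X)$ for the Picard rank.

\begin{theo}\label{Thm2}
If a smooth projective rationally connected threefold $X$ has an automorphism of anticanonical type, then $\rho(X)\ge12$. The value $12$ is attained by a rational threefold with effective anticanonical class.
\end{theo}

The sign condition is not automatic. It fails for resolutions of $(S\times C)/(\Z/2\Z)$, where $C$ is hyperelliptic of genus $\ge2$ and the involution of the rational surface $S$ commutes with an automorphism of positive entropy. We do not treat the case $K_X\cdot D_+\cdot D_->0$, so Blanc's question remains open there.

\begin{ques}
If $K_X\cdot D_+\cdot D_->0$, does $f$ preserve a fibration over a curve?
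\end{ques}

The proofs rest on the curve class $\alpha=D_+\cdot D_-$, which is studied in Section~\ref{Sec2}. If infinitely many prime divisors have degree $0$ on $\alpha$, they define the fibration (Section~\ref{Sec3}). Otherwise we show, with minimal model programs that need not be equivariant, that the line $\R\alpha$ is irrational. This forces the Chern classes of $X$ to vanish on a big and nef divisor, and leads to the abelian threefold (Section~\ref{Sec4}).

Several ideas come from earlier work. The Hodge index theorem was applied to eigenclasses in \cite{DS} and \cite{LB}. Contracting rays on which the eigenclasses vanish is a method of Zhang \cite{Zha16}. The passage from $c_2=0$ to torus quotients goes back to \cite{SW}, and was used in dynamics in \cite{Zha16} and \cite{LS}.

\section{The eigenclasses, the minimal model program and the tangent bundle}\label{Sec2}
We write $N^1$ and $N_1$ for the real spaces of numerical classes of divisors and of curves, and view the product of two divisor classes in $N_1$. A class of $N_1$ is \emph{movable} if it is non-negative on effective divisors. We fix a very ample divisor $H$, and put
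$$K=K_X,\quad c_2=c_2(X),\quad \lambda=\lambda_1(f),\quad\lambda'=\lambda_2(f),\quad D=D_++D_-,\quad\alpha=D_+D_-.$$
A curve $C$ is \emph{null} if $DC=0$, and a prime divisor $E$ is \emph{null} if $\alpha E=0$. A surface swept out by null curves is null. We keep the same letters for pull-backs of $D_\pm$ and $\alpha$.

\subsection{The eigenclasses}
In this subsection $X$ is any smooth projective threefold. If $L$ is nef or is a prime divisor, the Hodge index theorem says that the form $q_L(x,y)=Lxy$ has at most one positive eigenvalue. It is non-degenerate if $L$ is ample. Hence $\alpha\neq0$, and
\begin{equation}\label{Neg}
xD=0,\ x\neq0\quad\Longrightarrow\quad x^2H<0.
\end{equation}
If $L,M$ are nef and $L^3>3L^2M$, then $L-M$ is big, by the Morse inequality \cite[Theorem~2.2.15]{Laz}. Writing $x$ as a difference of ample classes, we get
\begin{equation}\label{Big}
xD^2>0\quad\Longrightarrow\quad x+tD\text{ is big for }t\gg0.
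\end{equation}
It follows that
\begin{equation}\label{Mov}
\text{a movable class $\gamma$ with $D\gamma=0$ is a multiple of $D^2$.}
\end{equation}
These three facts only use that $D$ is nef and $D^2\neq0$.

Let $W\subset N^1$ be the sum of the generalised eigenspaces of $f^*$ for roots of unity.

\begin{lemm}\label{Eigen}
\begin{enumerate}
\item Each eigenvalue of $f^*$ on $N^1/\{x\mid xD_+=xD_-=0\}$ is one of $\lambda$, $\lambda'/\lambda$, $1/\lambda'$, or has modulus $\lambda^{-1/2}$ or $\lambda'^{1/2}$.
\item If $x\in W$ and $x\alpha=0$, then $xD_+=xD_-=0$.
\item If $\lambda=\lambda'$, then $D^3=0$. If $D^3=0$, then $D_\pm^2=0$ and $D^2=2\alpha$.
\end{enumerate}
\end{lemm}
\begin{proof}
The form $q_{D_+}$ is Lorentzian on $V=N^1/\{x\mid xD_+=0\}$, and $\sqrt\lambda f^*$ is an isometry of $V$. The class $D_-$ is a non-zero eigenvector in the closed positive cone, with eigenvalue $\sqrt\lambda/\lambda'$. Either all eigenvalues of the isometry have modulus $1$, or exactly two do not. In the second case these two are simple and inverse to each other. Their eigenlines are not orthogonal, and are the only invariant lines that meet the closed positive cone. With the same argument for $q_{D_-}$, this gives (1).

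If $W$ has a non-zero image in $V$, this image is one of the two lines, and $D_-$ spans the other. As $x\alpha=q_{D_+}(x,D_-)$, we get $xD_+=0$ in (2), and $xD_-=0$ by symmetry.

If $\lambda=\lambda'$, each term of $D^3$ vanishes by invariance of intersection numbers. If $D^3=0$, then $D_+$ and $D_-$ are isotropic and orthogonal in $V$, hence proportional. Their eigenvalues differ, so $D_+$ is zero in $V$. Thus $D_+^2=0$, and similarly $D_-^2=0$.
\end{proof}

\begin{lemm}\label{Imp}
If $f$ preserves a fibration over a surface, its general fibre is a null curve. If $f$ preserves a fibration over a curve, its general fibre is not null, and $\lambda=\lambda'$ is a Salem number.
\end{lemm}
\begin{proof}
We may assume that the general fibre is irreducible. Its class is invariant, which gives the first claim. Let $F$ be a general fibre over a curve. Since $F^2H\ge0$, Lemma~\ref{Eigen}(2) and \eqref{Neg} give $F\alpha>0$, so $\lambda=\lambda'$. Moreover $\lambda$ is an eigenvalue of the isometry $f^*$ of $N^1/\ker q_F$, a Lorentzian space with an invariant lattice. It is therefore a Salem number.
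\end{proof}

\subsection{Contracting null rays}
From now on, $X$ is rationally connected and $K\alpha\le0$. We run a $K_X$-minimal model program that contracts only rays of null curves, for as long as possible \cite{KM}. It gives a birational map $X\dashrightarrow Y$, where $Y$ is terminal and $\Q$-factorial. By induction on the steps, every class vanishing on the null curves of $X$ \emph{descends} to $Y$: it has the same pull-back as its image on a common resolution. This applies to $D_\pm$.

\begin{lemm}\label{MMP}
One of the following holds.
\begin{enumerate}
\item[(a)] There is a Mori fibre space $Y\to Z$ over a surface, and $D_\pm$ are pulled back from $Z$.
\item[(b)] The class $D$ is positive on all $K_Y$-negative extremal rays, $K_Y$ is non-negative on null curves, and $K\alpha=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
If we reach a Mori fibre space with null fibres, its base is a surface, because $D^2\ne0$. Otherwise $D$ is positive on the $K_Y$-negative extremal rays. By the cone theorem, $K_Y+M+tD$ is then nef for each ample real class $M$ and $t\gg0$. So $K_Y$ is non-negative on null curves. If $\lambda=\lambda'$, then $D\alpha=0$ and we get $K\alpha=K_Y\alpha\ge0$. If $\lambda\neq\lambda'$, then $K\alpha=0$ by invariance.
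\end{proof}

\subsection{The tangent bundle}
We use slopes and Harder--Narasimhan filtrations with respect to real movable classes, as in \cite{GKP}.

\begin{lemm}\label{Semi}
If $K\alpha=0$, then $c_1(\cF)\gamma\le0$ for each subsheaf $\cF\subset T_X$ and each $\gamma\in\{D_+^2,\alpha,D_-^2\}$.
\end{lemm}
\begin{proof}
The supremum of $c_1(\cF)\gamma$ is finite, and does not change if we replace $\gamma$ by $f^*\gamma$. It is thus zero, unless $\gamma=\alpha$ and $\lambda=\lambda'$.

In that case, \eqref{Big} gives ample $\Q$-divisors $\Theta$ with $K+\Theta$ big and $\Theta\alpha$ arbitrarily small. We take $\Theta$ with smooth support and coefficient $<1$. By \cite[Theorem~1.3]{CP}, the quotients of the orbifold cotangent bundle of $(X,\Theta)$ have non-negative degree on $\alpha$. This bundle contains the pull-back of $(T_X/\cF)^*\subset\Omega^1_X$. For $\cF$ saturated, we get $(\Theta-c_1(\cF))\alpha\ge0$.
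\end{proof}

For a torsion-free sheaf $\cF$ of rank $r$, put $\Delta(\cF)=c_1(\cF)^2-2r\,\mathrm{ch}_2(\cF)$. For nef classes $L,M$, with slopes taken with respect to $LM$, Langer's form of the Bogomolov inequality \cite[Theorem~5.1]{Lan} reads
\begin{equation}\label{Bog}
(LM^2)\,(\Delta(\cF)L)+r^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\ge0.
\end{equation}
It extends from rational to real classes by adding small ample classes, since $\mu_{\max}$ and $-\mu_{\min}$ are sublinear in the curve class.

\begin{lemm}\label{HN}
Let $L,M$ be nef, with $LM^2>0$, $KL=0$ and $c_2L=0$. Assume that $T_X$ is not $LM$-semistable. Then there is a positive combination $x$ of first Chern classes of saturated subsheaves of $T_X$ such that $xLM'\ge0$ for every nef $M'$, with strict inequality if $LM'^2>0$.
\end{lemm}
\begin{proof}
Normalise $LM^2=1$. Let $(\cF_i)$ be the Harder--Narasimhan filtration. Its quotients have ranks $r_i$, decreasing slopes $a_i$, and first Chern classes $\xi_i=r_ia_iM+u_i$, where $u_iLM=0$. On the orthogonal of $M$, the formula $|u|^2=-Lu^2$ defines a seminorm.

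Since $\mathrm{ch}_2(T_X)L=0$, inequality \eqref{Bog} for the quotients gives $\sum\xi_i^2L/r_i\ge0$. This means that $\sum|u_i|^2/r_i\le m$, where $m=\sum r_ia_i^2>0$. Put $x=\sum(a_i-a_{i+1})c_1(\cF_i)$, summing over the proper subsheaves. Modulo $\ker q_L$ we have $x=mM+\sum a_iu_i$, and $|\sum a_iu_i|\le m$ by the Cauchy--Schwarz inequality. So $x$ is a non-zero vector of the closed positive cone of $q_L$, which also contains the nef classes.
\end{proof}

\section{Infinitely many null divisors: the fibration}\label{Sec3}
In this section we assume that there are infinitely many null divisors.

\begin{prop}\label{Fib}
Case $(1)$ of Theorem~$\ref{Thm1}$ holds. The genus is $0$ if $K\alpha<0$, and $1$ if $K\alpha=0$.
\end{prop}
\begin{proof}
Let $k\subset\C(X)$ be the ring of functions whose poles are all null. The zeros of such a function are null too, so $k$ is a field. It is $f$-invariant and algebraically closed in $\C(X)$. It differs from $\C(X)$ since $H\alpha>0$, and from $\C$ since $\mathrm{Pic}(X)$ is finitely generated. So it defines an invariant fibration $\pi\colon X\dashrightarrow S$. By Lemma~\ref{Imp}, $S$ is a surface, necessarily rational, and the general fibre $C$ is null.

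Thus $D$ is not big, so $D^3=0$ and $D^2=2\alpha$. On a resolution of $\pi$, the class of $C$ is a positive multiple of $\alpha$, by \eqref{Mov}. Hence $C$ misses the exceptional divisors, $\lambda=\lambda'$, and $\deg K_C$ has the sign of $K\alpha$.

We now show that $D_\pm$ come from the base. By flattening, choose $S$ smooth and a normal birational model $\tilde X\to X$ such that $\pi\colon\tilde X\to S$ is an equidimensional morphism. All curves in its fibres are null. Let $M$ be ample on $\tilde X$, and put $\theta_\pm=\pi_*(D_\pm M)/(MC)$. Let $\Gamma\subset S$ be a curve. On each component of $\pi^{-1}(\Gamma)$, the nef class $D_\pm$ is trivial on the fibres. By the Hodge index theorem, it is the pull-back of a class on $\Gamma$. The degree of this class does not depend on the component, since the fibres are connected. Intersecting with $M\cdot\pi^*\Gamma$ shows that it equals $\theta_\pm\Gamma$. Hence $D_\pm=\pi^*\theta_\pm$, and $\theta=\theta_++\theta_-$ is nef and big.

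Contract $(-1)$-curves of degree $0$ on $\theta$ until none is left, and call $S_0$ the resulting surface. Let $g$ be the birational map of $S_0$ induced by $f$, and let $g=qp^{-1}$ be its minimal resolution. Then $q^*\theta_\pm=\lambda^{\pm1}p^*\theta_\pm$, as one sees by pulling back to a model of $X$. If $p$ is not an isomorphism, it contracts a $(-1)$-curve that $q$ maps onto a curve $e$. We have $\theta e=0$, so $e^2<0$, and also $K_{S_0}e<0$. Then $e$ is a $(-1)$-curve, contrary to the choice of $S_0$. So $g$ is an automorphism, of dynamical degree $\lambda$.
\end{proof}

\begin{prop}\label{Rank}
We have $\rho(X)\ge12$.
\end{prop}
\begin{proof}
We use the model $Y$ of Lemma~\ref{MMP}.

\emph{Assume that $K\alpha<0$.} We are then in case (a). The divisors of $Y$ that do not dominate $Z$ are null, so $\C(Z)=k$. The last paragraph of the previous proof applies to the minimal resolution $\tilde Z$ of $Z$. So $\tilde Z$ dominates a rational surface with an automorphism of positive entropy, and $\rho(\tilde Z)\ge11$ (see \cite{McM}).

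By \cite[Theorem~1.2.7]{MP}, the singular points of $Z$ are Du Val of type $A$. Near a point of type $A_{r-1}$, the normalised base change by $\C^2\to\C^2/(\Z/r\Z)$ is a cyclic cover of $Y$, \'etale in codimension $1$. It is again a terminal conic fibration, so its central fibre is a tree of rational curves. The cyclic group therefore has a fixed point. The local fundamental group of a terminal point is cyclic, of order its index. So the image of the fixed point in $Y$ has an index $m$ divisible by $r$.

Over a terminal point of index $m$ there are divisors of discrepancy $j/m$, for each $j=1,\dots,m-1$ \cite{Sho}. Discrepancies do not decrease from $X$ to $Y$, and $X$ is smooth. Hence these divisors lie on $X$, and are contracted by $X\dashrightarrow Y$. Summing over the singular points of $Z$, we obtain
$$\rho(X)\ge\rho(Y)+\sum(r-1)=1+\rho(\tilde Z)\ge12.$$

\emph{Assume that $K\alpha=0$.} By \eqref{Mov}, we are in case (b). Since $\theta$ is the sum of an ample and an effective class, its positive values on curves are bounded away from $0$. All but finitely many curves of $Y$ lift birationally to a fixed model dominating $Y$ and $\tilde X$. So the positive values of $D$ on curves of $Y$ are bounded away from $0$ too. Each $K_Y$-negative extremal ray contains a curve $C$ with $-K_YC\le6$. Hence $P=K_Y+tD$ is nef for $t\gg0$.

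We work on a resolution $\tilde Y$ of the isolated singularities of $Y$. As $PD^2=D^3=0$, the Hodge index theorem for $q_D$ shows that $PD$ is a multiple of $\alpha$. Hence
$$K_Y^2D=0\quad\text{and}\quad K_Y^2P=K_Y^3=P^3\ge0.$$
The bundle $T_{\tilde Y}$ is $\alpha$-semistable by Lemma~\ref{Semi}, because the divisors that are exceptional over $X$ or $Y$ are null. Apply \eqref{Bog} with $L=P+\varepsilon H'$ and $M=D$, where $H'$ is ample. Then $LM^2=\varepsilon H'D^2$ and the slope term is $O(\varepsilon^2)$. In the limit we get $3c_2(\tilde Y)P\ge K_Y^2P\ge0$.

A line bundle that descends to $Y$ has the same Hilbert polynomial on $X$ and on $\tilde Y$. Comparing linear terms, $(K_{\tilde Y}^2+c_2(\tilde Y))x=(K^2+c_2)x$ for all $x$ in the rational subspace orthogonal to the null curves. For $x=D$, the right-hand side vanishes by invariance. So $c_2(\tilde Y)D=0$, and therefore $c_2(\tilde Y)K_Y\ge0$.

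Let $r_1,r_2,\dots$ be the indices of the points in the basket of $Y$. By \cite[\S10]{Rei},
$$24=24\chi(\cO_Y)=-c_2(\tilde Y)K_Y+\sum(r_j-1/r_j),$$
so $\sum r_j>24$. On the other hand, $\sum r_j\le2\rho(X)$ for every threefold obtained from a smooth $X$ by steps of the $K_X$-minimal model program \cite[Proposition~3.3]{CZ}. Thus $\rho(X)\ge13$.
\end{proof}

\section{Finitely many null divisors: the abelian threefold}\label{Sec4}
We now assume that the null divisors are $E_1,\dots,E_k$, with $k\ge0$. Then null curves do not cover $X$, so Lemma~\ref{MMP}(b) holds and $K\alpha=0$. We replace $f$ by an iterate that preserves each $E_i$ and has no root of unity other than $1$ as an eigenvalue. By Lemma~\ref{Eigen}(2), we have $KD_\pm=E_iD_\pm=0$. In particular, all curves in $E_i$ are null. Let $\cE\subset N^1$ be the span of the $E_i$.

\subsection{The classes killed by $D$}
For related results on kernels of products of nef classes, see \cite{Hu}. The vanishing argument below follows \cite{Kur}.

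\begin{prop}\label{Ker}
The $E_i$ are linearly independent, and $\{x\mid xD=0\}=\cP\oplus\cE$, where $\cP$ consists of the classes $x$ that satisfy $xD=0$ and vanish on all null curves. The two summands are $q_H$-orthogonal, and $xyz=0$ for all $x,y,z\in\cP$.
\end{prop}
\begin{proof}
We only use the following properties: $D$ is nef, $D^2\neq0$, the $E_i$ are the only prime divisors with $D^2E_i=0$, and $DE_i=0$.

By \eqref{Neg}, $q_H$ is negative definite on $\{x\mid xD=0\}$. Moreover $E_iE_jH\ge0$ for $i\neq j$. As for negative curves on a surface, it follows that the $E_i$ are independent, and that there is $e=\sum e_iE_i$ with $e_i>0$ and $eE_iH<0$ for all $i$. Let $\cP'$ be the $q_H$-orthogonal of $\cE$ in $\{x\mid xD=0\}$. It contains $\cP$.

\emph{We claim that $y^3\le0$ if $yD=0$ and $yE_iH\ge0$ for all $i$.} There are only countably many null curves outside the $E_i$. So the null curves of a very general $\Sigma\in|H|$ are the $E_i\cap\Sigma$. As $D|_\Sigma$ is nef and big, the class $L=tD+y$ is nef on $\Sigma$ for $t\gg0$.

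This implies that $\mathrm{vol}(L)\ge L^3$. Indeed, by continuity it suffices to treat a divisor $L$ that is ample on $\Sigma$. By Fujita vanishing, $H^1(\Sigma,mL+j\Sigma)=0$ for $m\gg0$ and all $j\ge0$. So $H^2(X,mL)$ injects into $H^2(X,mL+j\Sigma)$, which is zero for large $j$. Hence $h^0(mL)\ge\chi(mL)$.

On the other hand, $LD^2=tD^3$. If $D^3=0$, then $L$ is not big. If $D^3>0$, the Khovanskii--Teissier inequality gives $\mathrm{vol}(L)\le t^3D^3$. In both cases $t^3D^3+y^3\le t^3D^3$, which proves the claim.

Let $x\in\cP'$. The claim for $\pm x$ gives $x^3=0$, so the intersection form vanishes on $\cP'$. The claim for $x-\varepsilon e$ then gives $x^2e\ge0$. But $xE_iH=0$, so the Hodge index theorem on $E_i$ gives $x^2E_i\le0$, with equality only if $x$ is numerically trivial on $E_i$. Hence $x$ is numerically trivial on every $E_i$.

It remains to show that $xC=0$ for any null curve $C$. Let $\nu\colon\tilde X\to X$ be a birational morphism from a smooth projective threefold, which is an isomorphism outside $C$ and such that $\nu^{-1}(C)$ is a divisor. Our four properties hold on $\tilde X$, the exceptional divisors being added to the list. So $\nu^*x=x'+F$, where $F$ is a combination of the listed divisors and $x'$ is numerically trivial on all of them. Then $F$ is trivial on the fibres of $\nu$, so $F=\nu^*\nu_*F$. Thus $x-\nu_*F$ is trivial on $C$ and on each $E_i$. This gives $\nu_*F\in\cP'\cap\cE=0$, and $xC=0$.
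\end{proof}

\begin{lemm}\label{Tools}
\begin{enumerate}
\item An invariant class of $N_1$ that vanishes on $\cP\oplus\cE$ is a multiple of $\alpha$.
\item If $\cF\subset T_X$ is saturated and $c_1(\cF)\alpha=0$, then $c_1(\cF)$ is periodic and $c_1(\cF)D=0$.
\item If $xD^2>0$ and $x$ is non-negative on null curves, then $x+tD$ is nef and big for $t\gg0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) An invariant class is determined by its restriction to $W$. By Lemma~\ref{Eigen}(2), ours vanishes on $W\cap\alpha^\perp$. If $\lambda\neq\lambda'$ this subspace is $W$, and otherwise $\alpha$ is invariant.

(2) By Lemma~\ref{Semi}, $\cF$ belongs to a Jordan--H\"older filtration of $T_X$ for $\alpha$. The quotients of two such filtrations agree, up to order and up to modifications along null divisors and in codimension $2$. So the possible classes $\xi=c_1(\cF)$ are finite in number modulo $\cE$, and $(f^n)^*\xi-\xi\in\cE$ for some $n\ge1$. Hence $\xi\in W$, and $\xi\in\cP\oplus\cE$ by Lemma~\ref{Eigen}(2). Since $f^*$ preserves $\cP$ and is trivial on $\cE$, the difference $(f^n)^*\xi-\xi$ also lies in $\cP$. It is thus zero.

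(3) By \eqref{Big}, some $x+t_0D$ is the class of a big effective divisor. A curve on which it is negative is not null, and lies on a component where $D$ is big. For large $t_1$, the class $x+t_1D$ is big on these components, so it is negative on finitely many curves only. These curves are not null, and we increase $t$ once more.
\end{proof}

\subsection{The line $\R\alpha$ is irrational}
\begin{prop}\label{Irr}
The line $\R\alpha$ is not defined over $\Q$.
\end{prop}
\begin{proof}
Suppose that it is. Its eigenvalue $\lambda/\lambda'$ is then a rational unit, so $\lambda=\lambda'$ and $D^2=2\alpha$. We scale $\alpha$ so that it takes integer values on divisors. A prime divisor $E$ with $\alpha E<1$ is then null. There are two cases.

\medskip
{\bf 1) The class $K+sD$ is pseudo-effective for some $s$.}
Let $Y$ be as in Lemma~\ref{MMP}(b), and let $M$ be ample on $Y$. The projection formula gives $K_YD_\pm=0$. For $u>0$, put $D_u=uD_++u^{-1}D_-$. Let $s=s(u)$ be the smallest number such that $L_u=K_Y+sD_u$ is pseudo-effective. It is positive because $Y$ is uniruled. We have $L_u\alpha=0$ and $L_u^2D_\pm=0$.

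We claim that $L_u$ is nef. Suppose that $L_uC<0$ for some curve $C$, which cannot be null. Let $\nu\colon\tilde Y\to Y$ be a resolution that extracts the blow-up of the generic point of $C$. Let $\nu^*L_u=P+N$ be the divisorial Zariski decomposition \cite[Chapter~III]{Nak}. Since $C$ lies in the non-nef locus of $L_u$, the extracted divisor is a component of $N$.

All components of $N$ are null, as $L_u\alpha=0$. So $N$ is the sum of a $\nu$-exceptional divisor $N'$ and a combination of the $E_i$. Since $P$ is a limit of classes without fixed components,
$$0\le P^2D=(\nu^*L_u-N')^2D=N'^2D.$$
But $-\nu_*(N'^2)$ is an effective cycle containing $C$, by negative definiteness of exceptional curves over a general hyperplane section of $Y$. So $N'^2D<0$, and this contradiction proves the claim.

The class $L_u$ is not big, so $L_u^3=0$. If $L_u^2\ne0$, then for small $\delta>0$ the number
$$(L_u+\varepsilon M)^3-3\delta(L_u+\varepsilon M)^2D_u=3\varepsilon(L_u^2M-2\delta L_uD_uM)+O(\varepsilon^2)$$
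is positive for all small $\varepsilon>0$. Then $L_u-\delta D_u$ is pseudo-effective, contrary to the choice of $s$. Hence $L_u^2=0$. This reads $K_Y^2=-2s^2\alpha$, so $s$ does not depend on $u$.

If $L_u$ were positive on all $K_Y$-negative extremal rays, then $K_Y+\varepsilon M+tL_u$ would be nef for each $\varepsilon>0$ and $t\gg0$. Intersecting with $L_uM$ would give $K_YL_uM\ge0$, whereas $K_YL_uM=-2s^2\alpha M$. So there is a non-null curve $C_u$ with $L_uC_u=0$. The function $v\mapsto L_vC_u$ is minimal at $u$, which gives $u^2=(D_-C_u)/(D_+C_u)$. This is impossible for all $u>0$, as there are countably many classes of curves.

\medskip
{\bf 2) The class $K+sD$ is never pseudo-effective.}
For $s>0$, let $\varepsilon>0$ be minimal such that $K+L$ is pseudo-effective, where $L=\varepsilon H+sD$. By \eqref{Big}, $\varepsilon$ tends to $0$ as $s\to\infty$. We show that for large $s$ there is a prime divisor of degree $<1$ on $\alpha$ through a general point of $X$. This contradicts the finiteness of the set of null divisors.

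The minimal model program with scaling of $L$ \cite{BCHM} gives $X\dashrightarrow X^*$ and a Mori fibre space $\pi\colon X^*\to Z$. If $L^*$ is the image of $L$, then $K_{X^*}+L^*=\pi^*\Lambda$ for some class $\Lambda$. Let $p,q$ be the maps from a common resolution to $X,X^*$. Then
$$q^*\pi^*\Lambda\le p^*(K+L)\quad\text{and}\quad p^*L\le q^*L^*,$$
the second by the negativity lemma. For each nef class $M$ on $X^*$, we thus have
\begin{equation}\label{Est}
2s^2\,\alpha\cdot q^*M\le(p^*L)^2q^*M\le p^*L\cdot q^*L^*\cdot q^*M=(L^*)^2M.
\end{equation}

If $Z$ is a point, $X^*$ belongs to a bounded family of Fano threefolds \cite{Kaw92}. We take $M=-mK_{X^*}$ very ample, with $m$ independent of $s$. If $Z$ is a curve, we take for $M$ a general fibre, so that $(L^*)^2M=K_M^2\le9$. In both cases the right-hand side of \eqref{Est} is bounded, and we are done.

Assume that $Z$ is a surface. It has Du Val singularities \cite{MP}. Define a nef class $\beta$ on $Z$ by $\beta\Gamma=\alpha\cdot q^*\pi^*\Gamma$. For a general very ample curve $\Gamma$, the surface $\pi^{-1}(\Gamma)$ is a conic bundle, whose relative canonical class has square $\le0$. This gives $K_{X^*}^2\pi^*\Gamma\le-4K_Z\Gamma$. So $(L^*)^2\pi^*\Gamma\le4(\Lambda-K_Z)\Gamma$ for each nef $\Gamma$. As $\Lambda\beta\le(K+L)\alpha=\varepsilon H\alpha$, inequality \eqref{Est} for $M=\pi^*\beta$ gives
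\begin{equation}\label{Est2}
s^2\beta^2\le2(\varepsilon H\alpha-K_Z\beta).
\end{equation}

Let $\cG\subset T_X$ be the saturated line bundle tangent to the fibres of $X\dashrightarrow Z$. Pulling back $2$-forms from $Z$ shows that $K_Z\beta\le(K+c_1(\cG))\alpha=c_1(\cG)\alpha$. The last number is an integer $\le0$, by Lemma~\ref{Semi}.

Suppose that it is zero. Then $(f^n)^*\cG$ and $\cG$ have the same class for some $n\ge1$, by Lemma~\ref{Tools}(2). A general fibre $R$ lies in the locus where $X$ and $X^*$ are isomorphic, so $T_X|_R=\cO(2)\oplus\cO^2$. As $(f^n)^*\cG$ has degree $2$ on $R$, it is tangent to $R$. So $f^n$ preserves the fibration. By Lemma~\ref{Imp} its fibres are null, which is excluded.

Hence $-K_Z\beta\ge1$, and \eqref{Est2} gives $\beta^2/(-K_Z\beta)\le4/s^2$ for large $s$. On the minimal resolution of $Z$, let $\beta'$ be a rational class with $\beta'-\beta$ ample and small. By \cite{MM}, through a general point there is a curve $\Gamma$ with $\beta'\Gamma\le4\beta'^2/(-K_Z\beta')$. So $\beta\Gamma<1$ for large $s$, and the preimage of $\Gamma$ contains the desired divisor.
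\end{proof}

\begin{coro}\label{NoSalem}
No power of $\lambda$ is a Salem number.
\end{coro}
\begin{proof}
Passing to an iterate, suppose that $\lambda$ is a Salem number. Then $\lambda=\lambda'$ \cite[Theorem~1]{OT14}. As $\lambda^{\pm2}$ are not eigenvalues on $N_1$, the eigenspaces of $\lambda^{\pm1}$ in $N^1$ are totally isotropic for $q_H$. They are therefore lines.

Let $\sigma\in\Aut(\C)$ act on the coefficients of classes. If $\sigma(\lambda)=\lambda^{\pm1}$, then $\sigma$ permutes the two lines, so $\sigma(\alpha)\in\C\alpha$. Otherwise $\sigma(\lambda)\neq1$ has modulus $1$. By Lemma~\ref{Eigen}(1), we then have $\sigma(D_\pm)D=0$. The classes $\sigma(D_\pm)$ vanish on null curves, so they lie in $\cP\otimes\C$. By Proposition~\ref{Ker}, their product $\sigma(\alpha)$ vanishes on $\cP\oplus\cE$. It is invariant, so $\sigma(\alpha)\in\C\alpha$ by Lemma~\ref{Tools}(1). Thus $\R\alpha$ is defined over $\Q$, a contradiction.
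\end{proof}

\subsection{A big and nef divisor orthogonal to the Chern classes}
\begin{lemm}\label{Chern}
We have $K\in\cE$, the bundle $T_X$ is $DM$-semistable for every nef class $M$, and $c_2$ vanishes on $\cP$.
\end{lemm}
\begin{proof}
The component $K'$ of $K$ in $\cP$ is invariant. It is rational, being the $q_H$-orthogonal projection of $K$ along $\cE$. By Proposition~\ref{Ker} and Lemma~\ref{Tools}(1), $K'^2$ is a multiple of $\alpha$. So $K'^2=0$ by Proposition~\ref{Irr}, and $K'=0$ by \eqref{Neg}.

For semistability we may take $M$ ample. If it fails, Lemma~\ref{HN} with $L=D$ gives a class $x$ with $xDM>0$ and $xD^2\ge0$. By Lemma~\ref{Semi}, each subsheaf occurring in $x$ has degree $0$ on $\alpha$. So $xD=0$ by Lemma~\ref{Tools}(2), a contradiction.

Let $M$ be nef and big, and apply \eqref{Bog} to $T_X$, with both classes equal to $M+tD$. As $t\to\infty$, the slope term stays bounded and $(M+tD)^3\to\infty$. Since $\Delta(T_X)D=0$, we get $\Delta(T_X)M\ge0$. For $x\in\cP$ and $s\in\R$, Lemma~\ref{Tools}(3) lets us take $M=H+sx+tD$. Hence $\Delta(T_X)x=0$. Finally $K^2x=0$ because $K\in\cE$, so $c_2x=0$.
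\end{proof}

\begin{prop}\label{B}
There is a nef and big divisor $B$ such that the curves of degree $0$ on $B$ are exactly the null curves, $KB=0$, $c_2B=0$, and $T_X$ is $B^2$-semistable.
\end{prop}
\begin{proof}
Let $\cZ\subset N_1$ be spanned by $c_2$ and the null curves. It is a rational invariant subspace, orthogonal to $D$ and to $\cP$. We first show that $D^2\notin\cZ$. This is clear if $D^3>0$, so we assume that $D^2=2\alpha$.

If $\lambda=\lambda'$, consider the invariant elements of $\cZ$ that vanish on $\cE$. They form a rational subspace of $\R\alpha$, by Lemma~\ref{Tools}(1). This subspace is zero by Proposition~\ref{Irr}, so $\alpha\notin\cZ$.

If $\lambda\ne\lambda'$, we may assume that $\tau=\lambda/\lambda'>1$, after inverting $f$. Then $(H-f^*H)\alpha>0$, so $H-f^*H+tD$ is the sum of an ample class and an effective divisor $F$, for some $t$. Each null curve $C\not\subset F$ satisfies $H\cdot f(C)<H\cdot C$. Outside the $E_i$, the divisor $F$ contains only finitely many null curves. So every null curve outside the $E_i$ is periodic.

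Suppose now that $\alpha\in\cZ$. Since $f^*\alpha=\tau\alpha$, the number $\tau$ is an eigenvalue of $f^*$ on $N^1(\tilde E)$, where $\tilde E$ is an equivariant resolution of some $E_i$. Thus $\tau$ is a Salem number. The image of $N^1$ in $N^1(\tilde E)$ is invariant and contains a class of positive square, so it contains the eigenline of $\tau$. As $\cP$ maps to zero, $\tau$ is an eigenvalue on $N^1/(\cP\oplus\cE)$. Lemma~\ref{Eigen}(1) forces $\lambda'=\tau^2$, and so $\lambda=\tau^3$. The conjugate $\tau^{-3}$ of $\lambda$ is then an eigenvalue of $f^*$ smaller than $1/\lambda'$, which is absurd.

So there is $x\in\cZ^\perp$ with $xD^2>0$. By Lemma~\ref{Tools}(3), the nef and big classes of $\cZ^\perp$ have non-empty interior in it. Let $B$ be an integral point of this interior. Then $B-\delta D$ is nef for small $\delta>0$, so $BC=0$ only for null curves. We have $c_2B=0$, and $BE_i=0$ for all $i$, so $KB=0$. If $T_X$ were not $B^2$-semistable, Lemma~\ref{HN} with $L=M=B$ and $M'=D$ would give a subsheaf of positive degree on $BD$. This contradicts Lemma~\ref{Chern}.
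\end{proof}

\subsection{The cyclic cover}
Let $\cL$ be a line bundle whose class lies in $\cE$. It is $f$-invariant, and is torsion on $U=X\setminus\bigcup E_i$. The invertible functions on $U$ are constant. So $\cL$ determines a connected \'etale cyclic cover of $U$, on which it becomes trivial. The map $f$ lifts to this cover and commutes with its Galois group. Let $X_\cL$ be an equivariant resolution of the normalisation of $X$ in the cover.

No iterate of the lift of $f$ preserves a fibration of $X_\cL$. Indeed, by Lemma~\ref{Imp}, either null curves would cover $X$, or a power of $\lambda$ would be a Salem number.

\begin{prop}\label{Cover}
For some $\cL$, the threefold $X_\cL$ is birational to an abelian threefold.
\end{prop}
\begin{proof}
Suppose that $h^1(\cO_{X_\cL})>0$. As there is no invariant fibration, the Albanese map is generically finite onto its image. For the same reason, the Kodaira dimension is not $1$ or $2$. It is not $3$ since $f$ has infinite order, so it is $0$. Then $X_\cL$ is birational to an abelian variety \cite{Kaw81}. We may therefore assume that $h^1(\cO_{X_\cL})=0$ for all $\cL$, and seek a contradiction.

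\medskip
{\bf 1) The divisor $B$ is semi-ample.}
It descends to the model $Y$ of Lemma~\ref{MMP}(b). We have $K_Y\sim_\Q-\Theta$, with $\Theta$ supported on the images of the $E_i$. These cut a negative definite set of null curves on a general hyperplane section, and $K_Y$ is non-negative on them. So $\Theta$ is effective.

Let $\nu\colon\tilde Y\to Y$ be a log resolution, and put $\Gamma=K_{\tilde Y/Y}-\nu^*\Theta$, so that $\Gamma\sim_\Q K_{\tilde Y}$. The multiplier ideal of $\Theta$ is $\cJ=\nu_*\cO(\lceil\Gamma\rceil)$. By local vanishing and Serre duality,
$$H^2(Y,\cJ)\cong H^1(\tilde Y,K_{\tilde Y}-\lceil\Gamma\rceil)^*.$$
The relation $\lceil\Gamma\rceil-K_{\tilde Y}\sim_\Q\lceil\Gamma\rceil-\Gamma$ defines a normal cyclic cover of $\tilde Y$. It has quotient singularities and is birational to $X_\cL$ for $\cL=\cO(K)$. The sheaf $\cO(K_{\tilde Y}-\lceil\Gamma\rceil)$ is a summand of the direct image of its structure sheaf. So $H^2(Y,\cJ)=0$.

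Let $V\subset Y$ be the subscheme defined by $\cJ$. As $H^1(\cO_Y)=0$, we get $H^1(\cO_V)=0$. The divisor $B$ is numerically trivial on $V$, so a multiple of it is trivial on $V$. Write $B\sim_\Q M+F$ on $Y$, with $M$ ample and $F$ effective. For small $\varepsilon>0$, the class $B-(K_Y+\Theta+\varepsilon F)$ is ample, and the non-lc subscheme of $(Y,\Theta+\varepsilon F)$ is contained in $V$. So $B$ is nef and semi-ample on this subscheme. Under these conditions $B$ is semi-ample, by \cite[Theorem~13.1]{Fuj}.

We obtain a birational morphism $\phi\colon X\to\bar X$ onto a normal projective threefold, which contracts exactly the null curves. It maps its exceptional locus to a finite set, and $f$ descends to $\bar X$. For $m$ large and divisible, a general $\Sigma\in|mB|$ is a smooth surface that avoids the exceptional locus, and has ample normal bundle.

\medskip
{\bf 2) The bundle $T_X$ is not $B^2$-stable.}
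Otherwise $T=T_X|_\Sigma$ is stable, by the restriction theorem \cite[Theorem~5.2]{Lan}. Its first Chern class is torsion and its second Chern class is zero, so $T$ is unitary flat \cite{Don}. By Hodge theory, $h^1(\Sigma,T^*)=h^0(\Sigma,\Omega^1_\Sigma\otimes T)$. Consider the exact sequence
$$0\to T(-\Sigma)\to T^*\otimes T\to\Omega^1_\Sigma\otimes T\to0.$$
We have $H^1(T(-\Sigma))=0$ by Kodaira vanishing with unitary coefficients, and $h^0(T^*\otimes T)=1$ by stability. So $h^1(\Sigma,T^*)\le1$.

The restriction map $H^1(X,\Omega^1_X)\to H^1(\Sigma,\Omega^1_\Sigma)$ factors through $H^1(\Sigma,T^*)$, so it has rank at most $1$. Thus $D_+-cD_-$ is trivial on $\Sigma$ for some $c>0$. We will see in the next step that such a class lies in $\cE$. It is then invariant, which is absurd.

\medskip
{\bf 3) Every class $\xi$ with $\xi B=0$ lies in $\cE$.}
Proposition~\ref{Ker} applies with $B$ in place of $D$. So we may assume that $\xi$ is trivial on the $E_i$, and must show that $\xi=0$. On any other prime divisor $F$ the class $B$ is big, so $\xi^2F\le0$ by the Hodge index theorem. Thus $-\xi^2$ is movable. It has degree $0$ on the big class $B$, so $\xi^2=0$. By \eqref{Neg} for $B$, we get $\xi=0$.

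\medskip
{\bf 4) The contradiction.}
By Step 2, there is a saturated subsheaf $\cF\subset T_X$ of rank $1$ or $2$ whose class $\xi=c_1(\cF)$ satisfies $\xi B^2=0$. Both $\cF$ and $T_X/\cF$ are $B^2$-semistable, and $\mathrm{ch}_2(T_X)B=0$. So \eqref{Bog} gives $\xi^2B\ge0$. By the Hodge index theorem $\xi B=0$, and hence $\xi\in\cE$. We obtain a line bundle $\cL$ with class in $\cE$, which is a subsheaf of $T_X$ or of $\Omega^1_X$.

Let $\bar X'$ be the normalisation of $\bar X$ in $\C(X_\cL)$. Let $U'\subset\bar X'$ be the preimage of the locus where $\phi$ is an isomorphism. It is smooth, has finite complement and torsion canonical bundle, and carries a non-zero vector field or a non-zero $1$-form.

In the first case, $H^0(U',T_{U'})$ is the Lie algebra of $\Aut^0(\bar X')$. The lift of $f$ permutes the orbits of this group. As it preserves no fibration, there is an open orbit. So three vector fields are generically independent. Their determinant is a section of a torsion line bundle, and has no zero on $U'$, since a divisor of zeros would have positive degree on a complete curve of $U'$. Hence $T_{U'}$ is trivial.

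In both cases $U'$ carries a non-zero $1$-form. Its restriction to the preimage $\Sigma'$ of a general $\Sigma$ is non-zero. As $\Sigma'$ is nef and big on $X_\cL$, Kawamata--Viehweg vanishing gives $h^1(\cO_{X_\cL})=h^1(\cO_{\Sigma'})>0$. This is the desired contradiction.
\end{proof}

\subsection{The proofs of the theorems}
\begin{proof}[Proof of Theorem~$\ref{Thm1}$ and Corollary~$\ref{Coro}$]
If there are infinitely many null divisors, Proposition~\ref{Fib} gives case (1). Then $\lambda$ is a Salem number, being the dynamical degree of a surface automorphism.

Otherwise, $\lambda$ is not a Salem number and $f$ is primitive, by Corollary~\ref{NoSalem} and Lemma~\ref{Imp}. Proposition~\ref{Cover} gives a birational map $X\dashrightarrow A/G$, with $G$ cyclic, such that an iterate $h$ of $f$ lifts to $A$ and commutes with $G$. Dividing by the translations of $G$, we may assume that there are none. The linear part of $h$ preserves no abelian subvariety other than $0$ and $A$. So each non-trivial element of $G$ has a finite non-empty set of fixed points. We choose the origin fixed by $G$.

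Let $p,q$ be the maps from an $h$-equivariant common resolution to $X$ and $A/G$. The class $q^*q_*p^*D_\pm-p^*D_\pm$ is a combination of exceptional divisors, so it is periodic. It also lies in an eigenspace for an eigenvalue of modulus $\neq1$, so it is zero. Hence $D_\pm$ descend to $A/G$.

On $A$, the class $D$ is a non-zero semi-positive Hermitian form. A null curve generates an abelian subvariety tangent to its kernel. The largest such subvariety is proper and invariant, so it is zero. Thus $A/G$ has no null curve. It follows that $q$ contracts the fibres of $p$, so $X\to A/G$ is a morphism, and it contracts exactly the null curves.

The original map $f$ permutes the null curves, so it descends to $A/G$. The fundamental group of the smooth locus of $A/G$ is $\pi_1(A)\rtimes G$, in which the lattice $\pi_1(A)$ is characteristic. So $f$ lifts to $A$. Finally, $\lambda$ is an eigenvalue on the N\'eron--Severi group of $A$, whose rank is at most $9$.
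\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm2}$]
By Proposition~\ref{Rank}, it suffices to treat case (2). As $A/G$ is $\Q$-factorial, the exceptional locus of $X\to A/G$ is a divisor. Its components are null, so they are contracted to points. Since $\rho(A/G)\ge2$, we need to find $10$ components.

Let $n$ be the order of $G$. The eigenvalues of a generator on $H_1(A,\Z)$ are primitive $n$-th roots of unity, so $n\in\{2,3,4,6,7,9,14,18\}$. A subgroup of prime order $\ell$ has $\ell^{6/(\ell-1)}$ fixed points, all of them $\ell$-torsion. The non-zero ones form at least $126/n$, $78/n$ and $42/n$ orbits, for $\ell=2$, $3$ and $7$ respectively. With the origin, this gives at least $10$ singular points on $A/G$, unless $n=7$.

If $n=7$, there are $7$ singular points, of type $\frac17(a,b,c)$ with $a,b,c$ distinct modulo $7$. Consider the points of the lattice $\Z^3+\Z\cdot\frac17(a,b,c)$ in the open positive octant that are minimal for the coordinatewise order. For each coordinate, one of them has this coordinate equal to $1/7$, so there are at least two. They correspond to divisors that appear on every divisorial resolution \cite[\S3]{IK}. This gives at least $14$ components.

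For the last assertion, let $S$ be a blow-up of $10$ smooth points of a cuspidal plane cubic that carries an automorphism $g$ of positive entropy \cite{McM}. The threefold $S\times\p^1$ has Picard rank $12$ and effective anticanonical class, and $g\times\mathrm{id}$ has dynamical degree $>1$.
\end{proof}

\end{document}
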